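\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Cables and Mazur-type manifolds with $L$--space boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Conway and Tosun's theorem that the $4$--ball is the only Mazur-type manifold bounded by a Heegaard Floer $L$--space. The proof adapts a cabling trick from instanton theory. It uses only $\HFhat$ of closed $3$--manifolds, and needs neither knot Floer homology nor a surgery formula. Property R follows as well.
\end{abstract}

\maketitle

\section{Introduction}

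Attach a $2$--handle to $S^1\times B^3$, with any framing, along a knot $K$ that generates $H_1(S^1\times S^2)$. The result is a contractible $4$--manifold, said to be of \emph{Mazur type}, and its boundary is an integer homology sphere. This note gives a new proof of the following theorem of Conway and Tosun \cite[Theorem~1]{CT}.

\begin{theorem}\label{main}
Let $M$ be a Mazur-type manifold whose boundary is a Heegaard Floer $L$--space. Then $M$ is diffeomorphic to $B^4$, and in particular $\partial M$ is diffeomorphic to $S^3$.
\end{theorem}

The statement in \cite{CT} also assumes that $\partial M$ is irreducible. As in \cite{HMP,HL}, this will not be needed.

Floer homology is taken over $\F=\Z/2$ throughout. An integer homology sphere $Y$ is an \emph{$L$--space} if $HF^{\mathrm{red}}(Y)=0$, or equivalently if $\dim\HFhat(Y)=1$. An $L$--space over $\Z$ is also one over $\F$.

\begin{remark}
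Several proofs of Theorem~\ref{main} are known. Conway and Tosun combine a computation of Akbulut and Karakurt \cite{AK} with the fiberedness of $L$--space knots, and then with contact and symplectic geometry. Hayden, Mark and Piccirillo found the result independently \cite[Proposition~3.2]{HMP}. It also follows from the fiberedness theorem of Ni and Vafaee \cite{NV}, and from Ni's observation that knots in $L$--spaces have Property G \cite[p.~1144]{Ni}. Hom and Lidman \cite{HL} prove a more general result from the twisted mapping cone formula. The arguments of \cite{CT,NV,Ni,HL} all pass from surgeries on a knot to its knot Floer homology, and then use the fact that the latter detects genus or fiberedness.
\end{remark}

Like the original proof, ours also yields Gabai's Property R \cite{Gabai3}, in the extended form of \cite[Theorem~3]{CT}.

\begin{theorem}\label{propertyR}
Let $K'$ be a knot in an integer homology sphere $L$--space $Y$. If $Y_0(K')\cong S^1\times S^2$, then $Y\cong S^3$ and $K'$ is unknotted.
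\end{theorem}

The proof is a dimension count. Let $C$ be the $(2,1)$--cable of $K'$. One exact triangle shows that $Y_{1/4}(K')\cong Y_1(C)$ is an $L$--space, and a second then gives $\dim\HFhat(Y_0(C))\le 2$. This forces $Y_0(C)$ to contain a non-separating sphere or torus, and inside that surface we find a disk spanning $K'$.

The passage to the cable, through Gordon's identity $Y_{1/4}(K')\cong Y_1(C)$ \cite{Gordon}, is borrowed from Lidman, Pinz\'on-Caicedo and Zentner \cite[Theorem~1.3 and Corollary~1.4]{LPZ}. They use it to prove the instanton analogue of Theorem~\ref{main}, and theirs is the closest earlier argument. In their setting the Floer group of $Y_0(C)$ vanishes, so it suffices to know that $Y_0(C)$ is irreducible. That is not enough here, since $0$--surgery on the trefoil is irreducible and has $2$--dimensional $\HFhat$. What we add is a parity argument that handles tori together with spheres (Step~3), and a quick derivation of Akbulut and Karakurt's framing independence, for $\dim\HFhat$, from the $H_1$--action (Step~1). The count at the end of Step~2 is due to Hedden and Ni \cite[proof of Theorem~1.1, Claim~1]{HN1}.

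\begin{remark}
The simplification is that knot Floer homology, its detection theorems and the surgery formulas all drop out, and that no computation with twisted coefficients, absolute gradings or contact structures is made. One deep input remains: $\HFhat$ detects the Thurston norm of a closed $3$--manifold. That theorem rests on Gabai's foliations \cite{Gabai1} and on symplectic topology, and we use only its statement. It does not depend on Property R, and it gives no information about $K'$ when applied to $Y_0(K')=S^1\times S^2$ itself.
\end{remark}

\section{Proofs of Results}

We use the following facts about closed, connected, oriented $3$--manifolds.

\begin{enumerate}
\item[(A)] \emph{The exact triangle} \cite[Section~9]{OSprop}, \cite{OSlect}. For a knot $J$ in an integer homology sphere $Y$ there is an exact sequence
\[
\cdots\to\HFhat(Y)\xrightarrow{\ f\ }\HFhat(Y_0(J))\xrightarrow{\ g\ }\HFhat(Y_1(J))\to\HFhat(Y)\to\cdots,
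\]
in which $f$ and $g$ are induced by the $2$--handle cobordisms.

\item[(B)] \emph{The $H_1$--action} \cite[Section~3.1 and Theorem~3.6]{HN2}. Each $\zeta\in H_1(Z)$ acts on $\HFhat(Z)$ by a linear map $A_\zeta$, with $A_0=0$. If $W$ is a cobordism from $Z_1$ to $Z_2$, and $\zeta_1\in H_1(Z_1)$ and $\zeta_2\in H_1(Z_2)$ are homologous in $W$, then the induced map satisfies $F_WA_{\zeta_1}=A_{\zeta_2}F_W$. We have $\HFhat(S^1\times S^2)\cong\F^2$, and $\ker A_\zeta=\im A_\zeta$ for a generator $\zeta$ of $H_1(S^1\times S^2)$.

\item[(C)] \emph{Parity and connected sums} \cite[Propositions~5.1 and~6.1]{OSprop}. For each $\mathrm{Spin}^c$ structure $\s$, the dimension of $\HFhat(Z,\s)$ is odd if $b_1(Z)=0$ and even otherwise. Also, $\dim\HFhat$ is multiplicative under connected sum.

\item[(D)] \emph{The Thurston norm} \cite[Theorem~1.1]{OSgenus}, in the form of \cite[Theorem~2.2]{HN1}. If $Z$ is irreducible and $0\ne h\in H_2(Z)$ has Thurston norm $x(h)$, then $\HFhat(Z,\s)\neq0$ for some $\s$ with $\langle c_1(\s),h\rangle=x(h)$. (This is stated in \cite{HN1} over $\mathbb{Q}$, and follows over $\F$ by universal coefficients.)
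\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y=\partial M$, and let $K'\subset Y$ be the belt circle of the $2$--handle. Write $Y=X\cup_TV$, where $V$ is a tubular neighborhood of $K'$, $X$ is its exterior, and $T$ is their common boundary. Let $\mu,\lambda\subset T$ be the meridian and Seifert longitude of $K'$. Thus $H_1(X)\cong\Z$ is generated by $\mu$, and $\lambda$ is null-homologous in $X$.

The manifold $X$ is also the exterior of $K$ in $S^1\times S^2$. Since $\lambda$ is the only slope whose filling has infinite $H_1$, it is the meridian of $K$, and $Y_0(K')\cong S^1\times S^2$. In the first three steps we show that $K'$ bounds a disk, and in the fourth we identify $M$.

\medskip
{\bf Step 1:} \emph{For every $k\geq0$, the homology sphere $Y^k=Y_{1/k}(K')$ is an $L$--space.}

The core of the filling solid torus in $Y^k$ has meridian $\mu+k\lambda$ and longitude $\lambda$. Applying (A) to it gives the triangle
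\[
\cdots\to\HFhat(Y^k)\xrightarrow{\ f\ }\HFhat(S^1\times S^2)\xrightarrow{\ g\ }\HFhat(Y^{k+1})\to\HFhat(Y^k)\to\cdots.
\]
The cobordisms inducing $f$ and $g$ have $H_1=0$, because each is built from its homology sphere end by attaching a $2$--handle. So if $\zeta$ generates $H_1(S^1\times S^2)$, then (B) gives $A_\zeta f=0$ and $gA_\zeta=0$. Hence
\[
\im A_\zeta\ \subseteq\ \ker g\ =\ \im f\ \subseteq\ \ker A_\zeta .
\]
The two outer spaces are the same line in $\F^2$, so $f$ and $g$ both have rank one. By exactness,
\[
\dim\HFhat(Y^{k+1})=\rk g+\dim\ker f=\dim\HFhat(Y^k).
\]
Since $Y^0=Y$ is an $L$--space, so is every $Y^k$.

\medskip
Now take a torus $T'$ in the interior of $V$ parallel to $T$, and let $C\subset T'$ be a simple closed curve in the class $\mu+2\lambda$. Put $Z=Y_0(C)$.

\medskip
{\bf Step 2:} \emph{$Z$ contains a non-separating sphere or torus.}

We first check that $Y_1(C)\cong Y^4$, which is a case of \cite[Lemma~7.2]{Gordon}. The framing that $T'$ induces on $C$ is $2$. So $1$--surgery on $C$ amounts to cutting $Y$ along $T'$ and regluing by a Dehn twist about $C$. The result is the filling of $X$ along one of the two classes $\mu\pm2(\mu+2\lambda)$. As it is a homology sphere, the class is $-(\mu+4\lambda)$, as claimed. Applying (A) to $C$ and using Step~1, we get
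\begin{equation}\label{bound}
\dim\HFhat(Z)\ \le\ \dim\HFhat(Y)+\dim\HFhat(Y^4)\ =\ 2.
\end{equation}

Suppose that $Z$ has no non-separating sphere or torus. Since $H_1(Z)\cong\Z$, we can write $Z=Z'\#\Sigma$, with $Z'$ prime and $\Sigma$ a homology sphere. Then $Z'$ has no such surface either, so it is irreducible, and a generator $h$ of $H_2(Z')$ has $x(h)>0$. Applying (D) to $h$ and to $-h$ gives two distinct $\mathrm{Spin}^c$ structures on $Z'$ with non-zero $\HFhat$. By (C), each contributes at least two dimensions, and $\dim\HFhat(Z)\ge\dim\HFhat(Z')\geq4$. This contradicts \eqref{bound}.

\medskip
{\bf Step 3:} \emph{The curve $\lambda$ bounds a disk in $X$.}

Write $Z=X\cup_TN$, where $N$ is obtained from $V$ by the surgery on $C$. The group $H_1(V\setminus C)$ is freely generated by $\lambda$ and the meridian $m$ of $C$. In this group $\mu=2m$, and the Seifert longitude of $C$ is $2\lambda$. (The latter winds twice around $V$, and like $\lambda$ it has linking number zero with $C$.) Therefore
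\[
H_1(N)=\Z\langle m\rangle\oplus(\Z/2)\langle\lambda\rangle,\qquad H_1(Z)=\Z\langle m\rangle .
\]
The kernel of $H_1(T)\to H_1(N)$ is generated by $2\lambda$, so it contains no primitive class. Thus \emph{no essential simple closed curve on $T$ bounds a disk in $N$.}

Among all non-separating spheres and tori in $Z$ transverse to $T$, choose one, $F$, that meets $T$ in the fewest curves. All of these curves are essential in $T$. Otherwise, surger $F$ along an innermost disk in $T$. The result is a union of spheres and tori that is homologous to $F$ and meets $T$ in fewer curves, and one of its components is non-separating.

Cut $F$ along $T$ into connected pieces, and orient them as subsurfaces of $F$. Since $F$ is non-separating, $F\cdot\mu=2\,F\cdot m\neq0$. Pushing $\mu$ into $X$, we find a piece $P\subset X$ with $P\cdot\mu\neq0$. This piece does not separate $X$, so some loop in $X$ crosses it exactly once. As $\mu$ generates $H_1(X)$, it follows that $P\cdot\mu=\pm1$, and hence $\partial P\cdot\mu=\pm1$ on $T$. The components of $\partial P$ are parallel in $T$, so there is an odd number of them. Hence $\chi(P)$ is odd, and in particular non-zero.

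The Euler characteristics of the pieces add up to $\chi(F)\geq0$, and they are not all zero. So some piece $D$ has $\chi(D)>0$. No piece is closed, because $F$ is connected and meets $T$, and so $D$ is a disk. Its boundary is essential in $T$, so $D$ cannot lie in $N$. Thus $D\subset X$, and $\partial D$ has slope $\lambda$, the only slope that is null-homologous in $X$.

\medskip
{\bf Step 4:} \emph{$M$ is diffeomorphic to $B^4$.}

Regard $X$ as the exterior of $K$. Capping off $D$ with a meridian disk of $K$ gives a sphere in $S^1\times S^2$ that meets $K$ transversely in one point. This sphere is non-separating, so it is isotopic to $\{*\}\times S^2$. (This classical fact follows from an innermost disk argument and Alexander's theorem in $I\times S^2$.) After an isotopy, then, the attaching circle $K$ meets the belt sphere of the $1$--handle transversely in one point. The two handles cancel \cite[Proposition~4.2.9]{GS}, leaving $B^4$.
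\end{proof}

\begin{proof}[Proof of Theorem~\ref{propertyR}]
Steps 1--3 used only that $Y$ is an integer homology sphere $L$--space and that $Y_0(K')\cong S^1\times S^2$. So $K'$ bounds a disk, and therefore $Y_0(K')\cong Y\#(S^1\times S^2)$. Since $S^1\times S^2$ is prime, $Y\cong S^3$.
\end{proof}

\begin{remark}
Step 3 shows why the cable helps. A non-separating sphere in $Y_0(K')$ may meet $X$ in a planar surface with many boundary components, since meridian disks of the filling solid torus are available to cap them off. Passing to $Y_0(C)$ replaces that solid torus by $N$, which has no compressing disks. Any disk needed to make $\chi(F)\geq0$ must then lie in $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} S.~Akbulut and \c{C}.~Karakurt, \emph{Heegaard Floer homology of some Mazur type manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4001--4013.

\bibitem{CT} J.~Conway and B.~Tosun, \emph{Mazur-type manifolds with $L$--space boundary}, arXiv:1807.08880.

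\bibitem{Gabai1} D.~Gabai, \emph{Foliations and the topology of $3$--manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{Gabai3} D.~Gabai, \emph{Foliations and the topology of $3$--manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{$4$--manifolds and Kirby calculus}, Grad. Stud. Math., vol.~20, Amer. Math. Soc., 1999.

\bibitem{Gordon} C.~McA.~Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem{HMP} K.~Hayden, T.~Mark, and L.~Piccirillo, \emph{Exotic Mazur manifolds and knot trace invariants}, arXiv:1908.05269.

\bibitem{HN1} M.~Hedden and Y.~Ni, \emph{Manifolds with small Heegaard Floer ranks}, Geom. Topol. \textbf{14} (2010), 1479--1501.

\bibitem{HN2} M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

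\bibitem{HL} J.~Hom and T.~Lidman, \emph{Dehn surgery and nonseparating two-spheres}, Open Book Series \textbf{5} (2022); arXiv:2006.11249.

\bibitem{LPZ} T.~Lidman, J.~Pinz\'on-Caicedo, and R.~Zentner, \emph{Toroidal integer homology three-spheres have irreducible $SU(2)$--representations}, arXiv:2101.02621.

\bibitem{Ni} Y.~Ni, \emph{Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{13} (2013), 1143--1159.

\bibitem{NV} Y.~Ni and F.~Vafaee, \emph{Null surgery on knots in $L$--spaces}, arXiv:1608.07050.

\bibitem{OSgenus} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{OSprop} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem{OSlect} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Lectures on Heegaard Floer homology}, in: Floer homology, gauge theory, and low-dimensional topology, Clay Math. Proc., vol.~5, Amer. Math. Soc., 2006.

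\end{thebibliography}

\end{document}
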